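# Automatic Inference for Factor-Augmented Regressions Below the Detection Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regressions often control for latent factors that are extracted from a panel of $J$ noisy measurements on $n$ units. Existing inference for the coefficients on the observed regressors requires every factor to have strength at least of order $\sqrt n$. We determine how much strength is needed when the noise is independent across measurements. If $J$ is at least of order $n$ and the loadings are dispersed, the minimax rate for strengths $s_1,\dots,s_r$ is
$$n^{-1/2}\prod_{k=1}^r\max\Big\{1,\frac{J}{ns_k^2}\Big\},$$
capped at one. Root-$n$ estimation therefore remains possible at any fixed fraction of the threshold below which principal components are uninformative. A regression on shrunken factor proxies attains this rate without knowledge of the strengths. Under a rank condition, its conventional robust standard errors are valid below the threshold. Once the strengths diverge relative to the threshold, however slowly, a cross-fitted version is asymptotically equivalent to the regression on the true factors.

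**Key words:** weak factors, shrinkage estimators, errors in variables, minimax rates.

**JEL classification codes:** C12, C13, C38.

## 1 Introduction

Factor-augmented regressions are a standard way to control for variables that are observed only through many noisy indicators. The researcher extracts a few principal components from a panel and includes them alongside the regressors of interest (Stock and Watson, 2002; Bai and Ng, 2006). Confidence intervals are then computed as though the factors had been observed.

The validity of this practice depends on the strength of each factor, which is its sum of squared loadings. A factor can be weak in the panel and still have a large effect on the outcome. An estimate of a factor of strength $s$ contains noise with variance of order at least $1/s$, and this noise biases the other coefficients. Current theory, including the theory of bias correction, requires $s\gtrsim\sqrt n$. At the much lower level $s=\sqrt{J/n}$, known as the detection threshold, principal components cease to be correlated with the factor at all. It has been open whether root-$n$ inference is possible throughout the range between these levels, and what can be learned below it.

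This paper answers both questions. Write $\nu=\max\{1,\sqrt{J/n}\}$, and let $s_1\ge\dots\ge s_r$ be the strengths, which may be of entirely different orders. We have three results.

1. If $s_r/\nu\to\infty$, our cross-fitted estimator is first-order equivalent to least squares on the true factors.
2. If some ratios $s_k/\nu$ converge to positive constants, however small, our estimator is still root-$n$ consistent. Under a rank condition it is asymptotically normal with conventional standard errors.
3. For $J\gtrsim n$ and dispersed loadings, its error is of order $n^{-1/2}\prod_k\max\{1,\nu^2/s_k^2\}$, and no estimator has a better rate. Each factor below the threshold multiplies the error by $(\nu/s_k)^2$.

When $J\asymp n$, the strength required for root-$n$ inference thus falls from order $\sqrt n$ to an arbitrarily small constant, and it can fall no further.

Our regression step parallels an idea of Xie (2025), developed for value-added regressions. A correctly shrunken regressor is uncorrelated with its own prediction error, so the regression corrects itself for measurement error. The correction survives heteroskedasticity if the signal variance is estimated so that no squared noise term remains.

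This reasoning does not require the factor to be estimated accurately. It requires noisy proxies that span the relevant part of the factor space. We construct such proxies by passing the outcome and the regressors through the panel $r$ times. For the lower bound, we repeatedly split a latent matrix into its shrinkage estimate and an independent error.

**Related Literature.** Bai and Ng (2006) treat strong factors with $\sqrt n/J\to0$, and Gonçalves and Perron (2014) allow a positive limit. Bai and Ng (2023) study weaker loadings. The closest work is Jiang, Uematsu and Yamagata (2025), who derive and correct the bias when $s_r=J^\alpha$ with $\alpha>1/2$, $s_r\gg J/\sqrt n$ and $s_r\gtrsim\sqrt n$. These papers allow weak correlation across measurements, which we do not. Remark 3.1 shows that some restriction of this kind is needed to go below $\sqrt n$.

Fan, Yan and Zheng (2024) study inference on the factors and loadings themselves above the detection threshold. Chen and Freeman (2026) use that threshold to control estimated factor spaces in panel regressions. For the threshold itself, see Baik, Ben Arous and Péché (2005), Onatski (2012), and Onatski, Moreira and Hallin (2013).

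Several ingredients of our estimator are known. We use a matrix form of common-weight shrinkage (Whittemore, 1989), whose link to instrumental variables is discussed by Xie (2025). Instrumenting one proxy by another goes back at least to Madansky (1964), and Anatolyev and Mikusheva (2022) combine it with sample splitting in asset pricing. Fan and Liao (2022) form factor proxies from predetermined weights.

That an observed variable can help to locate a factor underlies Kelly and Pruitt (2015) and Lettau and Pelger (2020). Our iteration is a sample-split form of partial least squares, whose finite termination is classical (Helland, 1990). Kong and Valiant (2018) estimate related moments in high-dimensional regression.

The lower bound draws on moment matching (Cai and Low, 2011), second-moment bounds for spiked matrices (Perry et al., 2018), and sequential Gaussian conditioning in the spirit of Bolthausen (2014). To our knowledge, the minimax rate and the inference results in this range of strengths are new.

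**Outline.** Section 2 describes the model. Section 3 constructs the estimator and states the results. Section 4 concludes. Appendix A proves the main results, and Appendices B and C supply the lemmas.

## 2 Setup

For units $i=1,\dots,n$ and measurements $j=1,\dots,J$,
$$Y_i=\beta'D_i+\gamma'f_i+u_i,\qquad X_{ij}=\lambda_j'f_i+\epsilon_{ij}.$$
We observe $W_i=(D_i',Y_i)'$ and $X_i=(X_{ij})_{j\le J}$. The regressors $D_i\in\mathbb R^d$ may include a constant, and the factors $f_i\in\mathbb R^r$ are latent. The parameter of interest is $\beta$. The dimensions $d$ and $r$ are fixed and known. Everything else may change with $n$.

In matrix form, $X=F\Lambda'+\epsilon$. We normalize $\mathbb E[f_if_i']=I_r$ and rotate the factors so that
$$G:=\Lambda'\Lambda=\operatorname{diag}(s_1,\dots,s_r),\qquad s_1\ge\dots\ge s_r>0.$$
Define
$$\nu=\max\{1,\sqrt{J/n}\},\qquad \mu^2=\sum_{j=1}^J(\lambda_j'G^{-1}\lambda_j)^2.$$
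The quantity $\mu$ measures how concentrated the loadings are. It is of order $J^{-1/2}$ when they are evenly dispersed.

Finally, let $\xi_i=(D_i',f_i',u_i)'$ and
$$\Pi=\mathbb E[f_iW_i'],\qquad \Pi_D=\mathbb E[f_iD_i'],\qquad \tilde D_i=D_i-\Pi_D'f_i,\qquad \Sigma=\mathbb E[\tilde D_i\tilde D_i'].$$
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. Stochastic orders of matrices refer to their operator norms.

## 3 Shrunken Factor Proxies as Regressors

### 3.1 Unshrunk Proxies

A simple case shows where the $\sqrt n$ requirement comes from. Let $d=r=1$, let the noise be independent with unit variance, and suppose the loadings are known. The proxy $\Lambda'X_i/s_1$ equals $f_i$ plus noise of variance $1/s_1$. In the population regression of $Y_i$ on $D_i$ and this proxy, the coefficient on $D_i$ is
$$\beta+\frac{\gamma\,\Pi_D}{(1+s_1)\Sigma+\Pi_D^2}.$$
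When $\gamma\Pi_D\ne0$, the bias is negligible for inference only if $s_1\gg\sqrt n$. We will remove it under the following conditions, in which $K$ is a fixed constant.

**Assumption 3.1.**

1. For all $i$, $\mathbb E[\xi_i\xi_i']=\Omega$, with eigenvalues in $[1/K,K]$. Also $\mathbb E[D_iu_i]=0$, $\mathbb E[f_iu_i]=0$ and $|\beta|,|\gamma|\le K$. For every set $I$ of consecutive indices, $\mathbb E\|\sum_{i\in I}(\xi_i\xi_i'-\Omega)\|^2\le Kn$.
2. The noise columns $\epsilon_{\cdot j}\in\mathbb R^n$ are centered, mutually independent, and independent of $(\xi_i)_{i\le n}$. For every unit vector $x$, $\mathbb E\exp\{(x'\epsilon_{\cdot j})^2/K\}\le2$. For every $t$, $(\epsilon_{ij})_{i\le t}$ is independent of $(\epsilon_{ij})_{i>t+\sqrt n}$.
3. There are numbers $\sigma_j^2$ such that $\sum_j\|\operatorname{Var}(\epsilon_{\cdot j})-\sigma_j^2I_n\|\le Kn\nu$.
4. The loadings are nonrandom and $\mu\to0$.

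Part 1 allows the units to be periods of a weakly dependent time series. Part 2 allows non-normal noise, heteroskedasticity in both indices, and serial correlation.

Part 3 is no restriction when $J=O(n)$, since we can take $\sigma_j^2=0$ and enlarge $K$. For larger $J$ it holds, for example, if the noise is serially uncorrelated with a variance that depends only on $j$. Part 4 holds for dispersed loadings as $J\to\infty$. It also holds for bounded, possibly sparse, loadings whenever $s_r\to\infty$.

### 3.2 The Estimator

Split the units into two halves of $m=n/2$ consecutive indices, called the training half and the estimation half. Cut the training half into $r+2$ equal intervals, and discard the first and last $\lceil\sqrt n\rceil$ units of each. This leaves blocks $I_0,\dots,I_{r+1}$ of a common size $m_0\asymp n$. We ignore rounding.

Assign each measurement, independently and uniformly at random, to one of $2r+3$ groups: $S_*$, and $S_{h,k}$ for $h\in\{1,2\}$ and $0\le k\le r$. Write $X_I$ for the rows of $X$ in $I$, and $X_{I,S}$ for $X_I$ with the columns outside $S$ set to zero.

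**Step 1: weights.** Let $\hat U$ contain the $r$ leading left singular vectors of $X_{I_0,S_*}$. For $h=1,2$, compute
$$
\begin{aligned}
L_{h,0}&=X_{I_0,S_{h,0}}'\hat U,\\
L_{h,1}&=X_{I_1,S_{h,1}}'\,[\,W_{I_1},\ X_{I_1}L_{h,0}\,],\\
L_{h,k}&=X_{I_k,S_{h,k}}'\,[\,X_{I_k}L_{h,k-1},\ X_{I_k}L_{h,0}\,],\qquad 2\le k\le r.
\end{aligned}
$$
The first line captures the factors that principal components can find. The other lines use $W$ to reach the remaining ones.

Let $\mathcal B_h\subset\mathbb R^J$ be the span of the columns of $L_{h,0},\dots,L_{h,r}$, and let $O_h$ be an orthonormal basis of it. Normalize the weights by
$$B_h=O_h\big(I+O_h'X_{I_{r+1}}'X_{I_{r+1}}O_h/m_0\big)^{-1/2}.$$
The matrices $B_1$ and $B_2$ have boundedly many columns and use disjoint sets of measurements.

**Step 2: regression.** In this step $X$, $D$, $Y$ and $W$ contain only the rows of the estimation half. Form the proxies $Z_h=XB_h$ and the singular value decomposition
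$$\hat\Gamma:=Z_2'Z_1/m=\sum_k\hat\sigma_k\,\hat a_k\hat b_k',\qquad \hat\sigma_1\ge\hat\sigma_2\ge\cdots.$$
Set
$$\hat\Gamma^\dagger=\sum_{k\le r}\frac{\hat\sigma_k}{\hat\sigma_k^2+1/m}\,\hat b_k\hat a_k',\qquad M=I-Z_1\hat\Gamma^\dagger Z_2'/m,\qquad \hat\beta=(D'MD)^{-1}D'MY.$$
With $\hat D=M'D$ and $\hat u=M(Y-D\hat\beta)$, the variance estimator is
$$\hat V=(D'MD)^{-1}\Big(\sum_i\hat u_i^2\hat D_i\hat D_i'\Big)(D'M'D)^{-1}.$$

Apart from the ridge term $1/m$, this is a regression on shrinkage estimates. Put $P_1=Z_1[\hat b_1,\dots,\hat b_r]$ and $P_2=Z_2[\hat a_1,\dots,\hat a_r]$. The fitted values from regressing $P_1$ on $(D,P_2)$ estimate the best linear predictor of the signal in $P_1$. Regressing $Y$ on $D$ and these fitted values gives $\hat\beta$, and $\hat V$ is the usual robust two-stage least squares formula. No squared noise term enters $\hat\Gamma$, so the noise variances need not be modeled.

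Exchanging the two halves gives a second pair $(\hat\beta^\circ,\hat V^\circ)$. The cross-fitted estimator is $\bar\beta=(\hat\beta+\hat\beta^\circ)/2$, with $\bar V=(\hat V+\hat V^\circ)/4$.

### 3.3 Automatic Inference

For a normal limit we use a condition under which the proxies span all $r$ factors.

**Assumption 3.2.** Each ratio $s_k/\nu$ has a limit $c_k\in(0,\infty]$. The finite limits are distinct. If $c_k<\infty$, the $k$th row of $\Pi$ has norm at least $1/K$.

The finite limits may be arbitrarily small. A factor with a finite limit must be correlated with the outcome or with some regressor. The assumption holds automatically if $s_r/\nu\to\infty$.

We first give an expansion in which the noise in the proxies contributes variance but no bias.

**Lemma 3.1.** *Suppose Assumptions 3.1 and 3.2 hold. There are $J\times r$ matrices $A_1,A_2$ with disjoint supports and $\|A_h\|=O_p(1)$, which depend on the data only through Step 1, such that*
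$$\hat\beta-\beta=\Sigma^{-1}\frac1m\sum_i\psi_i+o_p(n^{-1/2}),\qquad \psi_i=(\tilde D_i-\Pi_D'A_2'\epsilon_i)(u_i-\gamma'A_1'\epsilon_i).$$
*The sum runs over the estimation half. If $s_r/\nu\to\infty$, then $\|A_h\|=o_p(1)$.*

Let $\hat\beta_{\rm or}$ be the coefficient on $D_i$ in the infeasible least squares regression of $Y_i$ on $(D_i,f_i)$ in the full sample.

**Theorem 3.1.** *Suppose Assumption 3.1 holds and $s_r/\nu\to\infty$. Then*
$$\sqrt n\,(\bar\beta-\hat\beta_{\rm or})\to_p0.$$

The theorem imposes no rate of divergence and no bound on $s_1/s_r$. For $J\asymp n$ it covers $s_r=J^\alpha$ for every $\alpha>0$, and also $s_r=\log\log n$.

The formula for $\hat V$ ignores serial dependence, so for standard errors we add independence across units.

**Assumption 3.3.** The $\xi_i$ are i.i.d., with $\mathbb E|\xi_i|^8\le K$ and $\mathbb E[u_i^2\tilde D_i\tilde D_i']\succeq I_d/K$. The $\epsilon_{ij}$ are independent across $i$.

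**Theorem 3.2.** *Suppose Assumptions 3.1–3.3 hold. Then $n\hat V=O_p(1)$ and*
$$\hat V^{-1/2}(\hat\beta-\beta)\to_dN(0,I_d).$$
*If also $s_r/\nu\to\infty$, then $\bar V^{-1/2}(\bar\beta-\beta)\to_dN(0,I_d)$.*

For example, let $J=n$, let the noise be standard normal, and let there be one factor of strength $0.1$ that is correlated with $D_i$. The leading principal component is asymptotically orthogonal to this factor. The usual interval based on $(\hat\beta,\hat V)$ nevertheless has length of order $n^{-1/2}$ and correct asymptotic coverage.

**Remark 3.1.** Independence across measurements cannot be replaced by a mere bound on the eigenvalues of the noise covariance. Let $r=1$ and
$$X_i=\Lambda(f_i+e_i/\sqrt{s_1})+\epsilon_i,$$
where $e_i$ and $\epsilon_i$ are standard normal and independent of everything else. We may count $\Lambda e_i/\sqrt{s_1}$ as noise, which gives a noise covariance with eigenvalues in $[1,2]$. We may instead count $e_i$ as part of the factor. In design (A.7) below with $\alpha^2=1/2$, the second reading replaces $\alpha^2$ by $\alpha^2s_1/(1+s_1)$, and this changes $\beta$ by at least $1/\{8(1+s_1)\}$. In that larger model, root-$n$ estimation therefore requires $s_1\gtrsim\sqrt n$.

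### 3.4 The Optimal Rate

We now drop Assumptions 3.2 and 3.3. The strengths may be tied or tend to zero, and any factor may be uncorrelated with $W_i$. Define
$$R_n=n^{-1/2}\prod_{k=1}^r\max\{1,\nu^2/s_k^2\}.$$
For given sequences $s_1\ge\dots\ge s_r>0$, let $\mathcal P_n$ be the set of models that satisfy Assumption 3.1, have $\mu^2\le K/n$, and have $k$th strength in $[s_k,2s_k]$ for every $k$. The bound on $\mu$ holds for evenly dispersed loadings when $J\gtrsim n$.

**Theorem 3.3.** *If $R_n\to0$, then*
$$\lim_{t\to\infty}\limsup_{n\to\infty}\sup_{P\in\mathcal P_n}P\big(|\hat\beta-\beta|>tR_n\big)=0.$$

The estimator does not use the strengths, so it adapts to them. The next result shows that its rate cannot be improved.

**Theorem 3.4.** *Suppose $J\ge c_0n$ for a constant $c_0>0$, and $K$ is sufficiently large given $(c_0,d,r)$. There is a constant $c>0$, depending only on $(c_0,r)$, such that*
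$$\liminf_{n\to\infty}\ \inf_{\tilde\beta}\ \sup_{P\in\mathcal P_n}P\big(|\tilde\beta-\beta|\ge c\min\{1,R_n\}\big)\ge\frac13,$$
*where the infimum is over all estimators. The bound holds even if the units are i.i.d. Gaussian and the noise is known to be standard normal.*

Together, the two theorems give exact conditions on $\mathcal P_n$. Root-$n$ estimation is possible if and only if $s_r\gtrsim\nu$. Consistent estimation is possible if and only if
$$\prod_{k=1}^r\max\{1,\nu/s_k\}=o(n^{1/4}).$$
With $J\asymp n$ and $r$ factors of common strength $s\le1$, the rate is $n^{-1/2}s^{-2r}$ and the boundary for consistency is $s=n^{-1/(4r)}$. Above the detection threshold the number of factors affects only constants. Below it, that number enters the exponent.

## 4 Conclusion

A latent factor can be controlled for even when it cannot be estimated consistently or detected in the panel alone. Shrinkage removes the errors-in-variables bias, and the remaining cost of weakness is a variance inflation whose order we have determined exactly.

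Our estimator splits the sample many times to keep the analysis simple, and we have not studied its finite-sample performance. We also leave open the best constant when $s_r\asymp\nu$, and the sharp rate for vanishing strengths when $J=o(n)$.

## Appendix A. Proofs of Main Results

### A.1 Preliminaries

Put $\tau=m^{-1/2}$, $\delta=\mu+\tau$ and $\kappa=1/(2r+3)$. We abbreviate "with probability approaching one" to w.p.a.1. A matrix defined through an inverse is set to zero when the inverse does not exist. The constant $C$ may change from line to line. We use three facts repeatedly.

First, by Assumption 3.1.1, the sample second moments of $(W_i,f_i,u_i)$ on any block or half are within $O_p(\tau)$ of their expectations.

Second, let $Q=\Lambda G^{-1/2}$, which has orthonormal columns. For a group $S$, let $Q_S$ and $\Lambda_S$ be $Q$ and $\Lambda$ with the rows outside $S$ set to zero. Under the random assignment, $Q_S'Q_S$ has mean $\kappa I_r$, and the variances of its entries sum to at most $\mu^2$. Hence
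$$Q'Q_S=Q_S'Q_S=\kappa I_r+O_p(\mu).\tag{A.1}$$

Third, condition on $(\xi_i)$ and the groups. Noise entries in different groups are independent. So are noise entries in different row blocks, where the estimation half counts as a block. Let $E$ be the noise in one row block, possibly restricted to one group. If $a,b,b_1,b_2$ have boundedly many columns and are conditionally independent of $E$, then computing second moments gives
$$
\begin{gathered}
a'Eb=O_p(\|a\|\|b\|),\qquad Eb=O_p(\sqrt n\|b\|),\qquad E'a=O_p(\sqrt J\|a\|),\\
b_2'E'Eb_1=O_p(\sqrt n\|b_1\|\|b_2\|)\quad\text{if $b_1,b_2$ have disjoint supports.}
\end{gathered}\tag{A.2}
$$

Now let $H_h=\Lambda'B_h$ and $\hat C_h=Z_h'W/m$. By Lemma B.2, $\|B_h\|\le1$ and $H_h=O_p(1)$. Since $Z_h=FH_h+\epsilon B_h$, the facts above give
$$\hat\Gamma=H_2'H_1+O_p(\tau),\qquad \hat C_h=H_h'\Pi+O_p(\tau).\tag{A.3}$$
The matrix $H_2'H_1$ has rank at most $r$, so $\hat\sigma_{r+1}=O_p(\tau)$. Inspecting singular values, we obtain
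$$
\begin{gathered}
\|\hat\Gamma^\dagger\|\le\frac1{2\tau},\qquad \|\hat\Gamma^\dagger\hat\Gamma\|\le1,\qquad\|\hat\Gamma\hat\Gamma^\dagger\|\le1,\\
\hat\Gamma-\hat\Gamma\hat\Gamma^\dagger\hat\Gamma=O_p(\tau),\qquad(\hat\Gamma-\hat\Gamma\hat\Gamma^\dagger\hat\Gamma)\hat\Gamma'=O_p(\tau^2).
\end{gathered}\tag{A.4}
$$
Both $\hat\Gamma^\dagger\hat\Gamma$ and $\hat\Gamma\hat\Gamma^\dagger$ are symmetric.

For any conformable $b_1,b_2$, put $e_1=\hat C_1-\hat\Gamma'b_2$ and $e_2=\hat C_2-\hat\Gamma b_1$. Expanding $\hat C_1'\hat\Gamma^\dagger\hat C_2$ yields the identity
$$\frac{W'W-W'MW}{m}=b_2'\hat\Gamma\hat\Gamma^\dagger\hat\Gamma b_1+e_1'\hat\Gamma^\dagger\hat\Gamma b_1+b_2'\hat\Gamma\hat\Gamma^\dagger e_2+e_1'\hat\Gamma^\dagger e_2.\tag{A.5}$$

### A.2 Proofs for Automatic Inference

**Proof of Lemma 3.1.** *Spanning.* Apply Lemma B.1 with $q$ equal to the number of infinite limits $c_k$. Then $\|N_0\|+\|\Xi\|=o_p(1)$.

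For $k>q$, choose a polynomial $\sum_{l=1}^{r-q}a_lx^l$ that equals one at $c_k$ and zero at the other finite limits. Let $\pi_k'$ be the $k$th row of $\Pi$. By Lemma B.1, the vector $\sum_la_lN_l\pi_k/|\pi_k|^2$ is $O_p(1)$, and $\Lambda'$ maps it to the $k$th coordinate vector plus $o_p(1)$.

Together with the columns of $N_0$, these vectors form a matrix $N$ with columns in $\mathcal B_h$ such that $N=O_p(1)$ and $\Lambda'N=I_r+o_p(1)$. By Lemma B.2, $H_h$ therefore has a right inverse of size $O_p(1)$. It follows that
$$H_h^+:=H_h'(H_hH_h')^{-1}=O_p(1).$$
By (A.3), $1/\hat\sigma_r=O_p(1)$, and hence $\hat\Gamma^\dagger=O_p(1)$.

*Expansion.* Set $A_h=B_hH_h^+$ and $b_h=H_h^+\Pi$. Then $\Lambda'A_h=I_r$, and $e_h=O_p(\tau)$ by (A.3). With $x=H_2^+(H_1H_1')^{-1}\Pi=O_p(1)$, we have
$$b_1=H_1'H_2x=\hat\Gamma'x+O_p(\tau).$$
Hence (A.4) gives
$$\hat\Gamma^\dagger\hat\Gamma b_1=b_1+O_p(\tau),\qquad \hat\Gamma\hat\Gamma^\dagger\hat\Gamma b_1=\hat\Gamma b_1+O_p(\tau^2).$$
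By symmetry, $\hat\Gamma\hat\Gamma^\dagger b_2=b_2+O_p(\tau)$. In particular,
$$\hat\Gamma^\dagger\hat C_2=b_1+O_p(\tau),\qquad \hat\Gamma^{\dagger\prime}\hat C_1=b_2+O_p(\tau).\tag{A.6}$$
The right side of (A.5) is now $b_2'\hat\Gamma b_1+e_1'b_1+b_2'e_2+O_p(\tau^2)$. Equivalently,
$$W'MW/m=(W-Z_2b_2)'(W-Z_1b_1)/m+O_p(\tau^2).$$

The $i$th row of $W-Z_hb_h$ is $(W_i-\Pi'f_i-\Pi'A_h'\epsilon_i)'$, and $\Pi=[\Pi_D,\ \Pi_D\beta+\gamma]$. Using (A.2),
$$D'MD/m=\Sigma+O_p(\tau),\qquad D'M(Y-D\beta)/m=\frac1m\sum_i\psi_i+O_p(\tau^2)=O_p(\tau).$$
Since $\Sigma\succeq I_d/K$, the expansion follows.

*Diverging strengths.* If $s_r/\nu\to\infty$, then $q=r$, $\Lambda'N_0=I_r$ and $N_0=o_p(1)$. Fix a unit vector $x\in\mathbb R^r$ and let $I=I_{r+1}$. The vector $H_h^+x$ is the shortest solution $c$ of $H_hc=x$. By (B.3), $A_hx$ therefore minimizes
$$|b|^2+\frac{|X_Ib|^2}{m_0}=|b|^2+\frac{|F_Ix|^2}{m_0}+\frac{2x'F_I'\epsilon_Ib}{m_0}+\frac{|\epsilon_Ib|^2}{m_0}$$
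over $b\in\mathcal B_h$ with $\Lambda'b=x$. By (A.2), $F_I'\epsilon_IO_h/m_0=O_p(\tau)$ and $\epsilon_IO_h=O_p(\sqrt n)$. Comparison with $b=N_0x$ gives
$$|A_hx|^2\le O_p(\|N_0\|^2)+O_p(\tau)=o_p(1).\qquad\blacksquare$$

**Proof of Theorem 3.1.** Assumption 3.2 holds with every $c_k=\infty$, so Lemma 3.1 applies with $A_h=o_p(1)$. By (A.2), the three terms of $m^{-1}\sum_i\psi_i$ that contain noise are $o_p(\tau)$. The same is true after exchanging the halves. Averaging,
$$\bar\beta-\beta=\Sigma^{-1}\frac1n\sum_{i=1}^n\tilde D_iu_i+o_p(n^{-1/2}).$$
By Assumption 3.1.1 and the partitioned inverse formula, $\hat\beta_{\rm or}-\beta$ has the same expansion. ∎

**Proof of Theorem 3.2.** Condition on the training half and the groups. Since $A_h=O_p(1)$ and $H_h=O_p(1)$, it suffices to work on events where their norms are bounded by a constant.

The variables $\xi_i$, $A_1'\epsilon_i$ and $A_2'\epsilon_i$ are then mutually independent, and the last two are centered and sub-Gaussian. Thus the $\psi_i$ are independent and centered, with bounded fourth moments. Since $\mathbb E[\psi_i\mid\xi_i]=\tilde D_iu_i$, their average variance $\Psi$ satisfies $\Psi\succeq I_d/K$. Lyapunov's theorem and Chebyshev's inequality give
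$$\Psi^{-1/2}m^{-1/2}\sum_i\psi_i\to_dN(0,I_d),\qquad \frac1m\sum_i\psi_i\psi_i'=\Psi+o_p(1).$$

By (A.6) and $\hat\beta-\beta=O_p(\tau)$,
$$|\hat D_i\hat u_i-\psi_i|\le O_p(\tau)\,(|W_i|+|Z_{1i}|+|Z_{2i}|)^2,$$
where the $O_p(\tau)$ factor does not depend on $i$. The average square of the right side is $O_p(\tau^2)$. Therefore $m\hat V=\Sigma^{-1}\Psi\Sigma^{-1}+o_p(1)$, and Lemma 3.1 gives the claims about $\hat\beta$.

If $s_r/\nu\to\infty$, then $\Psi=\mathbb E[u_i^2\tilde D_i\tilde D_i']+o_p(1)$ in both halves. The last claim follows from the expansion in the proof of Theorem 3.1 and Lyapunov's theorem. ∎

### A.3 Proofs for the Optimal Rate

**Proof of Theorem 3.3.** It suffices to show that $\hat\beta-\beta=O_p(R_n)$ along every sequence of models in $\mathcal P_n$. We may let $s_k$ denote the actual strengths, since this changes $R_n$ by a bounded factor. Put $\rho=\prod_k\max\{1,\nu/s_k\}$. Then $R_n\asymp\tau\rho^2$, and $\delta=O(\tau)$.

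Let $q$ be the number of $k$ with $s_k\ge C_*\nu$, where $C_*$ is the constant in Lemma B.1. By splitting the sequence into finitely many subsequences, we may take $q$ constant. Write
$$\prod_{k>q}\Big(1-\frac{\nu x}{s_k}\Big)=1-\sum_{l=1}^{r-q}a_lx^l.$$
Then $\sum_l|a_l|\le2^r\rho$. The polynomial vanishes at every $s_k/\nu$ with $k>q$, so $\sum_la_l(G_{\rm lo}/\nu)^l=I$.

For each $h$, set $N=N_0\Pi_{\rm hi}+\sum_la_lN_l$. Lemma B.1 gives $N=O_p(\rho)$ and
$$\Lambda_{\rm hi}'N=\Pi_{\rm hi},\qquad \Lambda_{\rm lo}'N=\Xi\Pi_{\rm hi}+(\Pi_{\rm lo}-\Xi\Pi_{\rm hi})+O_p(\tau\rho).$$
By Lemma B.2, $N=B_hb_h$ for a matrix $b_h$ with
$$b_h=O_p(\rho),\qquad H_hb_h=\Pi+O_p(\tau\rho).$$

For this choice of $b_1,b_2$, (A.3) gives $e_h=O_p(\tau\rho)$ and $b_2'\hat\Gamma b_1=\Pi'\Pi+O_p(\tau\rho^2)$. By (A.4), the first term on the right of (A.5) is $b_2'\hat\Gamma b_1+O_p(\tau\rho^2)$, and the other three are $O_p(\tau\rho^2)$. Hence
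$$W'MW/m=\mathbb E[W_iW_i']-\Pi'\Pi+O_p(R_n).$$
The $(D,D)$ and $(D,Y)$ blocks of $\mathbb E[W_iW_i']-\Pi'\Pi$ are $\Sigma$ and $\Sigma\beta$. Since $\Sigma\succeq I_d/K$ and $R_n\to0$, the result follows. ∎

**Proof of Theorem 3.4.** We may take $d=1$, because further regressors can be added as independent standard normals with zero coefficients.

We construct two priors, each of which puts probability $1-o(1)$ on $\mathcal P_n$. Under each prior $\beta$ is constant, and the two values differ by at least a constant multiple of $\min\{1,R_n\}$. We show that the two laws of the data are within $1/5+o(1)$ in total variation. Any estimator then errs by at least half the difference, with probability at least $2/5-o(1)$, under one of the priors. This proves the theorem.

*Step 1: loadings.* The noise is standard normal. Under both priors $\Lambda=\bar V\bar T^{1/2}/\sqrt J$, where $\bar V$ is a $J\times r$ standard normal matrix. The matrix $\bar T$ is diagonal, with $\bar T_{kk}/s_k$ in a fixed compact subset of $(1,2)$.

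Since $\bar V'\bar V/J\to_pI_r$, the $k$th eigenvalue of $\Lambda'\Lambda$ lies in $[s_k,2s_k]$ w.p.a.1. Also $J\mu^2\to_pr(r+2)$. So the conditions on the loadings hold w.p.a.1 when $K$ is large. The rotation that diagonalizes $\Lambda'\Lambda$ does not affect $\beta$.

Fix a small constant $c_*\in(0,1)$, to be chosen in Step 5, and let $p$ be the number of $k$ with $s_k\le c_*\nu$. We may take $p$ constant along the sequence. For $k\le r-p$, set $\bar T_{kk}=3s_k/2$, and let the $k$th factor be standard normal and independent of everything else. These factors add to $X$ an independent matrix with the same law under both priors. This cannot increase total variation, so we omit them.

If $p=0$, then $R_n\le c_*^{-2r}n^{-1/2}$. Take $D_i$ and $u_i$ independent standard normal, $\gamma=0$, and $\beta\in\{0,n^{-1/2}/5\}$. The Kullback–Leibler divergence is $1/50$, and Pinsker's inequality gives the claim. From now on $p\ge1$.

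*Step 2: regression design.* Let $\alpha\in\mathbb R^p$ with $|\alpha|^2\le1/2$. Let $Y_i$, $\zeta_i$ and $U_i\in\mathbb R^p$ be independent standard normal, and set
$$f_i=\alpha Y_i+(I-\alpha\alpha')^{1/2}U_i,\qquad D_i=Y_i+\zeta_i.\tag{A.7}$$
Then $\operatorname{Var}(f_i)=I$ and $\operatorname{Var}(Y_i\mid f_i)=1-|\alpha|^2$. The regression of $Y_i$ on $(D_i,f_i)$ has
$$\beta=\frac{1-|\alpha|^2}{2-|\alpha|^2},\qquad\gamma=(1-\beta)\alpha,$$
and Assumption 3.1 holds for large $K$. A change of $\Delta$ in $|\alpha|^2$ changes $\beta$ by at least $\Delta/4$.

*Step 3: matching moments.* For $l=1,\dots,2p$, define
$$t_l=2^{(2p+1-l)/(2p+1)}\,s_{r-p+\lceil l/2\rceil},\qquad w_l=\prod_{j\ne l}\frac{t_j}{t_j-t_l}.$$
The $t_l$ are decreasing, with $t_l/t_{l+1}\ge2^{1/(2p+1)}$. So $w_l$ has sign $(-1)^l$, and $|t_j-t_l|\ge\max\{t_j,t_l\}/C$ for $j\neq l$. It follows that
$$|w_l|\le C,\qquad |w_l|\,t_l^{2p}\le C\prod_jt_j\le C\prod_{k>r-p}s_k^2.$$
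Lagrange interpolation at zero gives $\sum_lw_lt_l^k=\mathbf 1\{k=0\}$ for $0\le k\le2p-1$.

Let $\Delta=c_1\min\{1,R_n\}$, with $c_1$ small. Write $T$ for the last $p\times p$ block of $\bar T$. The two priors use, respectively,
$$T=\operatorname{diag}(t_2,t_4,\dots,t_{2p}),\quad \alpha_k^2=\Delta w_{2k},$$
$$T=\operatorname{diag}(t_1,t_3,\dots,t_{2p-1}),\quad \alpha_k^2=-\Delta w_{2k-1}.$$
Both have $|\alpha|^2\le1/2$ if $c_1$ is small. Their values of $|\alpha|^2$ differ by $\Delta$, while their values of $\alpha'T^k\alpha$ agree for $1\le k\le2p-1$. Both satisfy
$$\alpha'T^{2p}\alpha\le C\Delta\prod_{k>r-p}s_k^2.\tag{A.8}$$

*Step 4: repeated shrinkage.* The regressor $D$ is $Y$ plus independent noise, so it suffices to compare the laws of $(Y,X)$. Put $z_0=(Y_1,\dots,Y_n)'$. In the notation of Appendix C, the law of $\sqrt{2p}\,X$ given $z_0$ is $\mathcal L_{n,J}(z_0,g_0,A_0;2p)$, where
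$$g_0=\sqrt{2p/J}\;T^{1/2}\alpha,\qquad A_0=\sqrt{2p/J}\;(I-\alpha\alpha')^{1/2}T^{1/2}.$$
The associated moments are
$$\phi_k(g_0,A_0)=(2p/J)^{k+1}\,\alpha'[T(I-\alpha\alpha')]^kT\alpha.$$
By Lemma C.1, they agree under the two priors for $k\le2p-2$, and
$$\phi_{2p-1}(g_0,A_0)\le CJ^{-2p}\alpha'T^{2p}\alpha.\tag{A.9}$$

Apply Lemma C.2 in succession $\ell=2p-1$ times. This produces triples $(z_l,g_l,A_l)$ for $l=1,\dots,\ell$. Given the earlier vectors, $z_{l+1}\sim N(0,\omega_lI)$ with $\omega_l=1+|z_l|^2|g_l|^2$. The dimension of $z_l$ is $n$ for even $l$ and $J$ for odd $l$.

Fix the values of $z_0,\dots,z_l$. By (C.1), Lemma C.1 and induction on $l$, the moments $\phi_k(g_l,A_l)$ agree under the two priors for $k\le2p-2-l$. For $l<\ell$ this includes $\phi_0=|g_l|^2$, so $\omega_l$ agrees. Hence $(z_0,\dots,z_\ell)$ has exactly the same law under both priors.

Lemma C.2 also represents $X$ as a function of three inputs: the vectors $z_0,\dots,z_\ell$, independent standard normal matrices, and a final matrix with conditional law $\mathcal L_{J,n}(z_\ell,g_\ell,A_\ell;1)$. The function is the same under both priors. Only the final matrix can therefore distinguish them.

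*Step 5: the final matrix is close to noise.* By (C.1), Lemma C.1 and $\omega_l\ge1$,
$$|z_\ell|^2|g_\ell|^2\le C\,|z_0|^2\prod_{l=1}^{\ell}\frac{|z_l|^2}{\omega_{l-1}}\;\phi_{2p-1}(g_0,A_0).$$
The $2p$ random factors are chi-squared variables, $p$ with $n$ degrees of freedom and $p$ with $J$. Their product is at most $C(nJ)^p$ w.p.a.1.

Since $J\ge c_0n$, we have $\nu^2\le CJ/n$. By the definition of $p$, we also have $R_n\le c_*^{-2r}n^{-1/2}\prod_{k>r-p}(\nu/s_k)^2$. Combining these bounds with (A.8) and (A.9), w.p.a.1
$$\sqrt n\,|z_\ell|^2|g_\ell|^2\le C\sqrt n\,\Delta\prod_{k>r-p}\frac{ns_k^2}{J}\le Cc_1c_*^{-2r}.$$
The norms $\|A_l\|$ do not increase with $l$, so
$$\sqrt{nJ}\,\|A_\ell\|^2\le\sqrt{nJ}\,\frac{2p}{J}\,2c_*\nu\le Cc_*.$$

The constants $C$ depend only on $(c_0,r)$. Choose first $c_*$ and then $c_1$ so that both bounds are below the constant $\eta$ of Lemma C.3, for every $p\le r$. Then, w.p.a.1 under either prior, the conditional law of the final matrix is within $1/10$ of the standard normal law. The two laws of the data are therefore within $1/5+o(1)$. ∎

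## Appendix B. Lemmas and Proofs for the Weights

Fix $h$. Given $q\in\{0,\dots,r\}$, the subscripts "hi" and "lo" refer to the first $q$ and the last $r-q$ factors. They select columns of $F$, $\Lambda$ and $Q$, rows of $\Pi$, and diagonal blocks of $G$. Terms and conditions that involve an empty block are omitted.

**Lemma B.1.** *Suppose Assumption 3.1 holds. There is a constant $C_*\ge1$, depending only on $(K,r)$, with the following property. If $s_q\ge C_*\nu$ and $s_{q+1}=O(\nu)$, then there are matrices $N_0,\dots,N_r$ with columns in $\mathcal B_h$ such that, w.p.a.1:*

1. *$\Lambda_{\rm hi}'N_0=I_q$. With $\Xi=\Lambda_{\rm lo}'N_0$,*
$$\|N_0G_{\rm hi}^{1/2}\|+\|\Xi G_{\rm hi}^{1/2}\|=O_p(\sqrt\nu),\qquad\text{and so}\qquad\|N_0\|+\|\Xi\|=O_p\big(\sqrt{\nu/s_q}\big).$$
2. *For $1\le k\le r$, $N_k=O_p(1)$, $\Lambda_{\rm hi}'N_k=0$ and*
$$\Lambda_{\rm lo}'N_k=\Theta_k+O_p(\delta),\qquad\text{where}\quad\Theta_k=(G_{\rm lo}/\nu)^k(\Pi_{\rm lo}-\Xi\Pi_{\rm hi}).$$

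**Proof.** *Step 1: $\hat U$ captures the first $q$ factors.* The argument in this step is similar to that of Cai and Zhang (2018). Write $F=F_{I_0}$, $S=S_*$ and $\tilde X=X_{I_0,S}=F\Lambda_S'+E$. By (A.1), $\Lambda_S'\Lambda_S\succeq\kappa G/2$ w.p.a.1. Let $V$ be an orthonormal basis of the column space of $\Lambda_S$.

For a unit vector $x$, the variable $x'(EE'-\mathbb E[EE'])x$ is a sum of at most $J$ independent centered variables with bounded sub-exponential norms. By Bernstein's inequality (Vershynin, 2018, Theorem 2.8.1), its absolute value exceeds $t$ with probability at most $2\exp\{-\min(t^2/J,t)/C\}$.

The unit sphere has a $1/4$-net with at most $9^n$ points, and the norm of a symmetric matrix is at most twice its largest absolute quadratic form on that net. A union bound and Assumption 3.1.3 give, with $\bar\sigma^2=\sum_{j\in S}\sigma_j^2$,
$$\|EE'-\bar\sigma^2I\|\le Cn\nu\quad\text{w.p.a.1.}$$
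Each column of $EV$ is a sub-Gaussian vector, so the same net gives $\|EV\|^2\le Cn$ w.p.a.1.

Since $\tilde X(I-VV')=E(I-VV')$,
$$\tilde X\tilde X'-\bar\sigma^2I=(\tilde XV)(\tilde XV)'+\Upsilon,\qquad \Upsilon=EE'-\bar\sigma^2I-(EV)(EV)',$$
and $\|\Upsilon\|\le Cn\nu$. The first term on the right has rank at most $r$. By Weyl's inequality, the $(r+1)$th eigenvalue of the left side is at most $\|\Upsilon\|$. Every unit vector $x$ orthogonal to $\hat U$ therefore has $|V'\tilde X'x|^2\le2\|\Upsilon\|$, and so
$$\frac\kappa2s_q|F_{\rm hi}'x|^2\le|\Lambda_SF'x|^2=|V'\tilde X'x-V'E'x|^2\le Cn\nu.$$
For large $C_*$ this gives $\|(I-\hat U\hat U')F_{\rm hi}\|^2\le m_0/4$. Since $F_{\rm hi}'F_{\rm hi}/m_0\to_pI_q$, we conclude that
$$F_{\rm hi}'\hat U\hat U'F_{\rm hi}\succeq m_0I_q/2\quad\text{w.p.a.1.}\tag{B.1}$$

*Step 2: construction of $N_0$.* Put
$$R=m_0\hat U\hat U'F_{\rm hi}(F_{\rm hi}'\hat U\hat U'F_{\rm hi})^{-1}.$$
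Then $F_{\rm hi}'R/m_0=I_q$. By (B.1), $R=O_p(\sqrt n)$, and so $F_{\rm lo}'R/m_0=O_p(1)$.

Now let $S=S_{h,0}$ and $E=\epsilon_{I_0,S}$. This noise is conditionally independent of $R$. The matrix $g=X_{I_0,S}'RG_{\rm hi}^{-1/2}/(\kappa m_0)$ has columns in the span of $L_{h,0}$, and
$$\kappa g=Q_{S,\rm hi}+Q_{S,\rm lo}\Big[G_{\rm lo}^{1/2}\frac{F_{\rm lo}'R}{m_0}G_{\rm hi}^{-1/2}\Big]+\frac{E'R}{m_0}G_{\rm hi}^{-1/2}.$$
The bracket is $O_p(1)$ because $s_{q+1}\le s_q$. By (A.2), the last term is $O_p(\nu/\sqrt{s_q})=O_p(\sqrt\nu)$, and its product with $Q'$ is $O_p(\tau)$. With (A.1),
$$g=O_p(\sqrt\nu),\qquad Q_{\rm hi}'g=I_q+O_p(\delta),\qquad Q_{\rm lo}'g=O_p(1).$$
Set $N_0=g(Q_{\rm hi}'g)^{-1}G_{\rm hi}^{-1/2}$. Part 1 follows from $\Lambda=QG^{1/2}$ and $\|G_{\rm lo}\|=O(\nu)$.

*Step 3: construction of $N_k$.* We use induction on $k$. As part of the induction, $N_k$ will have columns in the span of $[L_{h,k},L_{h,0}]$ and will depend on the noise only through rows $I_0,\dots,I_k$.

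Let $I=I_k$, $S=S_{h,k}$, $F=F_I$ and $E=\epsilon_{I,S}$. Define
$$R^0=W_I-X_IN_0\Pi_{\rm hi}\quad\text{if }k=1,\qquad R^0=X_IN_{k-1}\quad\text{if }k\ge2.$$
Put $\Theta_0=\Pi_{\rm lo}-\Xi\Pi_{\rm hi}$. By Part 1, the induction hypothesis and (A.2), both $R^0$ and $X_IN_0$ are $O_p(\sqrt n)$, and
$$\frac{F'R^0}{m_0}=\begin{pmatrix}0\\ \Theta_{k-1}\end{pmatrix}+O_p(\delta),\qquad \frac{F'X_IN_0}{m_0}=\begin{pmatrix}I_q\\ \Xi\end{pmatrix}+O_p(\tau).$$
The first $q$ strengths may be very large, so we remove those factors exactly. Set
$$R=R^0-X_IN_0(F_{\rm hi}'X_IN_0)^{-1}F_{\rm hi}'R^0.$$
Then
$$R=O_p(\sqrt n),\qquad F_{\rm hi}'R=0,\qquad F_{\rm lo}'R/m_0=\Theta_{k-1}+O_p(\delta).\tag{B.2}$$

The matrix $R$ involves no measurement in $S$, so it is conditionally independent of $E$. The matrix $g=X_{I,S}'R/(\kappa\nu m_0)$ has columns in the span of $L_{h,k}$. By (B.2),
$$\kappa\nu g=Q_{S,\rm lo}G_{\rm lo}^{1/2}\{\Theta_{k-1}+O_p(\delta)\}+E'R/m_0.$$
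Here $\Theta_{k-1}=O_p(1)$. By (A.2), $E'R/m_0=O_p(\nu)$ and $Q'E'R/m_0=O_p(\tau)$. With (A.1),
$$g=O_p(1),\qquad Q_{\rm hi}'g=O_p(\delta/\sqrt\nu),\qquad \Lambda_{\rm lo}'g=(G_{\rm lo}/\nu)\Theta_{k-1}+O_p(\delta).$$

Set $N_k=g-N_0G_{\rm hi}^{1/2}Q_{\rm hi}'g$. Then $\Lambda_{\rm hi}'N_k=0$. By Part 1, the subtracted term and its product with $\Lambda_{\rm lo}'$ are both $O_p(\delta)$. This proves Part 2. ∎

**Lemma B.2.** *Suppose Assumption 3.1 holds. Then $\|B_h\|\le1$ and $\Lambda'B_h=O_p(1)$. Every $b\in\mathcal B_h$ can be written as $b=B_hc$ with $|c|\le O_p(1)(|b|+|\Lambda'b|)$, uniformly in $b$.*

**Proof.** Let $I=I_{r+1}$. By the definition of $B_h$, if $b=B_hc$ then
$$|c|^2=|b|^2+|X_Ib|^2/m_0.\tag{B.3}$$
The basis $O_h$ does not depend on $\epsilon_I$. By (A.2), uniformly over $b\in\mathcal B_h$,
$$|X_Ib-F_I\Lambda'b|\le\|\epsilon_IO_h\|\,|b|=O_p(\sqrt n)\,|b|.$$
Also $F_I'F_I/m_0\to_pI_r$. Hence each of $|c|$ and $|b|+|\Lambda'b|$ is at most $O_p(1)$ times the other, and $|b|\le|c|$. All three claims follow. ∎

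## Appendix C. Lemmas and Proofs for the Lower Bound

For $z\in\mathbb R^{n_1}$, $g\in\mathbb R^p$ and $A\in\mathbb R^{p\times p}$, let $\mathcal L_{n_1,n_2}(z,g,A;v)$ be the law of
$$(zg'+UA)V'+\sqrt v\,E.$$
Here $U$, $V$ and $E$ are independent standard normal matrices of sizes $n_1\times p$, $n_2\times p$ and $n_1\times n_2$. Define the moments $\phi_k(g,A)=g'(A'A)^kg$ for $k\ge0$.

**Lemma C.1.** *Let $T\succeq0$, $c\ge0$ and $c|x|^2\le1$. Put $\theta_j=x'T^jx$. Then $x'[T(I-cxx')]^kTx$ is a fixed polynomial in $c,\theta_1,\dots,\theta_{k+1}$, and it is at most $2^k\theta_{k+1}$.*

**Proof.** Expanding the product gives $2^k$ terms of the form $(-c)^{l-1}\theta_{j_1}\cdots\theta_{j_l}$, where the indices are positive and sum to $k+1$. The $\theta_j$ are the moments of a positive measure on $[0,\infty)$, so Chebyshev's association inequality gives $\theta_i\theta_j\le\theta_0\theta_{i+j}$. Each term is therefore at most $(c\theta_0)^{l-1}\theta_{k+1}\le\theta_{k+1}$ in absolute value. ∎

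**Lemma C.2.** *Let $z\ne0$ and $v\ge1$. Put*
$$\omega=1+|z|^2|g|^2,\qquad g_+=\frac{|z|}{\omega}Ag,\qquad A_+=\Big(I-\frac{|z|^2}{\omega}gg'\Big)^{1/2}A'.$$
*Draw $z_+\sim N(0,\omega I_{n_2})$. Given $z_+$, draw $X_+\sim\mathcal L_{n_2,n_1}(z_+,g_+,A_+;v-1)$. Let $E_1$ be an independent $n_1\times n_2$ standard normal matrix. Then*
$$\frac{zz_+'}{|z|}+\Big(I-\frac{zz'}{|z|^2}\Big)E_1+X_+'\ \sim\ \mathcal L_{n_1,n_2}(z,g,A;v).$$
*Moreover $\|A_+\|\le\|A\|$, and*
$$\phi_k(g_+,A_+)=\frac{|z|^2}{\omega^2}\;g'\Big[A'A\Big(I-\frac{|z|^2}{\omega}gg'\Big)\Big]^kA'Ag.\tag{C.1}$$

**Proof.** Split the noise into two independent parts, and write a draw from $\mathcal L_{n_1,n_2}(z,g,A;v)$ as
$$[\,zg'V'+E_1\,]+[\,UAV'+\sqrt{v-1}\,E_2\,].$$
Put $z_+=|z|Vg+E_1'z/|z|$, which is $N(0,\omega I)$. The first bracket equals $zz_+'/|z|+(I-zz'/|z|^2)E_1$. The second of these two terms is independent of $(z_+,U,V,E_2)$.

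The posterior mean of $V$ given $z_+$ is the linear shrinkage estimate $|z|z_+g'/\omega$. By normality, its error is independent of $z_+$. Thus
$$V=\frac{|z|}{\omega}z_+g'+V_+\Big(I-\frac{|z|^2}{\omega}gg'\Big)^{1/2},$$
where $V_+$ is standard normal and independent of $(z_+,U,E_2)$. The transpose of the second bracket is then
$$(z_+g_+'+V_+A_+)U'+\sqrt{v-1}\,E_2',$$
which has the stated conditional law. The last two claims follow from the definitions of $g_+$ and $A_+$. ∎

**Lemma C.3.** *Suppose $J\ge c_0n$. There is $\eta>0$, depending only on $(c_0,p)$, such that the following holds for all large $n$. If*
$$\sqrt n\,|z|^2|g|^2\le\eta\qquad\text{and}\qquad\sqrt{nJ}\,\|A\|^2\le\eta,$$
*then $\mathcal L_{J,n}(z,g,A;1)$ is within $1/10$ in total variation of the law of a standard normal matrix.*

**Proof.** Condition $V$ on the event $\|V\|_F^2\le2pn$. This changes the law by $o(1)$ in total variation. Let $S=(zg'+UA)V'$, and let $S^*$ be an independent copy built from $(U^*,V^*)$. Integrating the squared likelihood ratio shows that the chi-squared divergence from the standard normal law satisfies
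$$1+\chi^2=\mathbb E\exp\{\operatorname{tr}(S'S^*)\}.$$
Put $N=V'V^*$, and let $U_j'$ denote the $j$th row of $U$. Then
$$\operatorname{tr}(S'S^*)=|z|^2g'Ng+g'NA'U^{*\prime}z+z'UANg+\sum_{j=1}^JU_j'ANA'U_j^*.$$

We have $\|ANA'\|\le2pn\|A\|^2\le2p\eta/\sqrt{c_0}$, which is at most $1/5$ for small $\eta$. If $x,x^*$ are independent standard normal vectors and $\|H\|^2\le1/2$, then
$$\mathbb E\,e^{x'Hx^*}=\det(I-H'H)^{-1/2}\le e^{\|H\|_F^2}.$$
Condition on $(V,V^*)$ and apply Hölder's inequality with exponent 3 to the three random terms. With $y=\|N\|_F/\sqrt n$, this gives
$$1+\chi^2\le\mathbb E\exp\Big\{|z|^2|g|^2\|N\|+3|z|^2|g|^2\|A\|^2\|N\|^2+3J\|A\|^4\|N\|_F^2\Big\}\le\mathbb E\,e^{\eta y+6\eta^2y^2}.$$

Removing the conditioning on $V^*$ costs a factor $1+o(1)$. Given $V$, the matrix $N$ is then centered Gaussian with $\mathbb E[y^2\mid V]\le2p^2$. A centered Gaussian vector $x$ satisfies $\mathbb Ee^{|x|^2}\le(1-2\mathbb E|x|^2)^{-1/2}$ whenever $\mathbb E|x|^2<1/2$. Hence $\mathbb E\,e^{y^2/(8p^2)}\le\sqrt2$.

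For $\eta\le1/(56p^2)$ we have $\eta y+6\eta^2y^2\le\eta+7\eta y^2$, and Jensen's inequality gives
$$1+\chi^2\le(1+o(1))\,e^{\eta}\,2^{28p^2\eta}.$$
Total variation is at most $\sqrt{\chi^2}/2$, so a sufficiently small $\eta$ proves the claim. ∎
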